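# Finite-dimensional irreducible representations of the queer and periplectic Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-dimensional irreducible representations of Nazarov's queer Yangian $Y(\mathfrak q_n)$ and of his extended periplectic Yangian $X(\mathfrak p_n)$, for every $n$. Together with the known general linear and orthosymplectic cases, this completes the classification for the four series of matrix Lie superalgebras.

## 1. Introduction

### 1.1. Previous results

Drinfeld [D] classified the finite-dimensional simple modules over Yangians of simple Lie algebras, and Zhang [Z] treated $\mathfrak{gl}_{m|n}$. Huang and Lu [HL] recently completed the orthosymplectic case by proving conjectures of Molev–Ragoucy and Molev.

The two remaining series are the Yangians of the strange Lie superalgebras $\mathfrak q_n$ and $\mathfrak p_n$, introduced by Nazarov in 1992 [N1]. For $Y(\mathfrak q_n)$, Nazarov [N2] constructed a large family of simple modules, and Poletaeva and Serganova [PS] obtained the classification for $n=1$. Chang and Wang [CW] found a Drinfeld presentation and stated the classification for general $n$ as an open problem. For the periplectic Yangian, Nazarov [N3] proved a PBW theorem and described the centre. I know of no earlier classification of its simple modules.

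**The new results are Theorem A for $n\ge2$ and Theorem B for $n\geq 1$.**

### 1.2. Definitions

We work with superspaces over $\mathbb C$. Modules are $\mathbb Z_2$-graded, and simple modules are considered up to isomorphism and parity shift.

Let $V=\mathbb C^{n|n}$ have basis $e_i$, $i\in I=\{\pm1,\dots,\pm n\}$, of parity $\bar i=0$ for $i>0$ and $\bar i=1$ for $i<0$. Put
$$R(u,v)=1-\frac{\mathsf P}{u-v}+\frac{\mathsf Q}{u+v},\qquad \mathsf P=\sum(-1)^{\bar j}E_{ij}\otimes E_{ji},$$
where
$$\mathsf Q=-\sum(-1)^{\bar j}E_{ij}\otimes E_{-j,-i}\ \ \text{(queer)},\qquad \mathsf Q=\sum(-1)^{\bar i\bar j}E_{ij}\otimes E_{-i,-j}\ \ \text{(periplectic)}.$$
Both algebras have generators $T_{ij}^{(r)}$, $r\ge1$, of parity $\bar i+\bar j$. With $T_{ij}(u)=\delta_{ij}+\sum_rT_{ij}^{(r)}u^{-r}$ and $T(u)=\sum E_{ij}\otimes T_{ij}(u)$, the relations are
$$R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v).\tag{1}$$
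For $Y(\mathfrak q_n)$ one also imposes $T_{ij}(-u)=T_{-i,-j}(u)$. In the periplectic case, the alternative sign $(-1)^{\bar i\bar j+\bar i+\bar j}$ in $\mathsf Q$ gives an isomorphic algebra, via supertransposition and $u\mapsto-u$.

The elements $\mathsf g_{ij}=-T_{ji}^{(1)}$ with $i,j>0$ span $\mathfrak{gl}_n$. A finite-dimensional simple module $L$ has a top weight space $L^+$ (Lemma 1). We define its *highest weight* using ordinary traces:
$$\lambda_i(u)=\frac{\operatorname{tr}\big(T_{ii}(u)|_{L^+}\big)}{\dim L^+}\ \in\ \mathcal S:=1+u^{-1}\mathbb C[[u^{-1}]].\tag{2}$$
A series $f$ is *even* if $f(u)=f(-u)$.

A *multiset* always means a finite multiset of nonzero complex numbers. We write $+$ for union, and $\bar{\mathbf c}$ for the multiset of negatives of $\mathbf c$. A multiset is *reduced* if it contains no pair $c,-c$.

Let $G$ be the group of all $\lambda\in\mathcal S$ for which $\lambda(u)/\lambda(-u)$ is rational. Each $\lambda\in G$ has a unique factorization
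$$\lambda(u)=f(u)\prod_{s\in\mathbf s(\lambda)}(1-s/u),\qquad f\text{ even},\quad \mathbf s(\lambda)\text{ reduced}.$$
Indeed, $\mathbf s(\lambda)$ is the multiset of zeros of $\lambda(u)/\lambda(-u)$. Finally, for a monic polynomial $P$ and a multiset $\mathbf c$, put
$$\mathbf r(P)=\{\text{nonzero roots of }P(u^2-u)\},\qquad \gamma_{\mathbf c}(u)=\prod_{c\in\mathbf c}\frac{u^2-c(c+1)}{u^2-c^2},$$
with roots counted with multiplicity.

### 1.3. Results

**Theorem A.** *The map $L\mapsto(\lambda_1,\dots,\lambda_n)$ is a bijection from the finite-dimensional simple $Y(\mathfrak q_n)$-modules onto the set of tuples in $G^n$ with the following property. For each $i<n$ there are a monic polynomial $P_i$ and a multiset $\mathbf c_i$ such that*
$$\mathbf r(P_i)=\mathbf s(\lambda_i)+\overline{\mathbf s(\lambda_{i+1})}+\mathbf c_i+\bar{\mathbf c}_i,\tag{A1}$$
$$\frac{\lambda_i(u)}{\lambda_{i+1}(u)}=\frac{P_i(u^2-u)}{P_i(u^2)}\;\gamma_{\mathbf s(\lambda_{i+1})+\mathbf c_i}(u).\tag{A2}$$
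*The $P_i$ and $\mathbf c_i$ are unique.*

Unlike Drinfeld's criterion, this one does not depend only on the ratios $\lambda_i/\lambda_{i+1}$. For example, $(\lambda,\lambda)$ is allowed only when $\lambda$ is even.

**Theorem B.** *The map $L\mapsto(\lambda_i)_{i\in I}$ is a bijection from the finite-dimensional simple $X(\mathfrak p_n)$-modules onto the set of tuples in $\mathcal S^{2n}$ such that:*

- **(B1)** $\lambda_{-k}(u)\lambda_k(k-u)=\lambda_{-k-1}(u)\lambda_{k+1}(k-u)$ *for $1\le k<n$;*
- **(B2)** $\lambda_{k+1}(u)/\lambda_k(u)=P_k(u+1)/P_k(u)$ *with $P_k$ a monic polynomial, for $1\le k<n$;*
- **(B3)** $h(u)=\lambda_n(u)/\lambda_{-n}(u)$ *is rational, and $h(u)=h(n-u)$.*

### 1.4. Method

The strategy comes from the work of Guay, Regelskis and Wendlandt on twisted Yangians [GRW]. One passes to subspaces killed by part of the raising generators, on which relations involving both $u-v$ and $u+v$ reduce to those of a smaller algebra. One then settles low rank and obtains existence by tensoring with small explicit modules.

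For $Y(\mathfrak q_n)$, the top of a simple module is a simple $Y(\mathfrak q_1)^{\otimes n}$-module, and the top of a tensor product can be reducible. We exploit this reducibility. We first prove a weak necessary condition in rank two, by an argument modelled on $q$-character theory [FR]. Applying it to a suitable composition factor of a tensor product then gives the sharp condition.

## 2. Highest weight theory

Let $\mathcal A$ be either algebra. Both $R$-matrices satisfy the Yang–Baxter equation [N1, N2, N3], so $T(u)\mapsto R(u,z)$ defines a module $V_z$ on $V$ for each $z\in\mathbb C$. The assignment $T(u)\mapsto f(u)$ defines a one-dimensional module $\Gamma_f$ for $f\in\mathcal S$, where $f$ must be even in the queer case. Tensor products are formed with the coproduct
$$T_{ij}(u)\mapsto\sum_k(-1)^{(\bar i+\bar k)(\bar j+\bar k)}T_{ik}(u)\otimes T_{kj}(u).$$

Expand $R(u,v)=1+\sum_{j\ge0}N_ju^{-j-1}v^j$. Comparing coefficients in (1) gives two facts.

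**(a)** A supercommutator $[T^{(r)}_{ij},T^{(s)}_{kl}]$ is a linear combination of products, in either order, of some $T^{(p)}$ and some $T^{(q)}$, with $p+q=r+s-1$ and $q\ge s$. By antisymmetry we can arrange $q\ge\max(r,s)$. Hence, for any total order on the generators, the ordered monomials without repeated odd generators span $\mathcal A$.

**(b)** The coefficient of $u^{-1}$ shows that, for any module $M$, the operator $T(v)$ commutes with the diagonal action of $\mathfrak{gl}_n$ on $V\otimes M$. Here $\mathsf g_{ij}$ acts on $V$ as $E_{ij}+E_{-i,-j}$ (queer) or $E_{ij}-E_{-j,-i}$ (periplectic). Thus $T_{ij}^{(r)}$ has weight $\operatorname{wt}e_j-\operatorname{wt}e_i$, and $\operatorname{ad}\mathsf g_{ij}$ is locally nilpotent on $\mathcal A$ for $i\ne j$.

Order the weights using the simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$, together with $2\epsilon_n$ in the periplectic case. Every generator is then *lowering*, *neutral* or *raising*. By (a), the corresponding subalgebras satisfy $\mathcal A=\mathcal A^-\mathcal A^0\mathcal A^+$.

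A vector is *singular* if all raising generators kill it. A module $M$ *has a top* if it is a direct sum of finite-dimensional weight spaces and has a largest weight. The corresponding weight space $M^+$ is an $\mathcal A^0$-module.

**Lemma 1.**

1. *Every finite-dimensional simple module has a top.*
2. *Let $L$ be simple with a top. Then $L^+$ is the space of singular vectors. It is a simple $\mathcal A^0$-module, and it determines $L$.*
3. *If $M$ has a top, every composition factor of $M^+$ is the top of a simple subquotient of $M$.*

*The same statements hold for the opposite order on weights.*

*Proof.* If $\eta$ is singular of weight $\mu$, then $\mathcal A\eta=\mathcal A^-\mathcal A^0\eta$ has only weights $\le\mu$. A finite-dimensional simple module is generated by a weight vector, so it is a sum of weight spaces. It is also generated by a vector of maximal weight. This proves part 1 and the assertion about singular vectors.

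For a nonzero $\mathcal A^0$-submodule $N\subset M^+$, the module $\mathcal AN=\mathcal A^-N$ has top $N$. So $L^+$ is simple. If $L^+\cong L'^+$, the graph of an isomorphism generates a submodule of $L\oplus L'$ containing neither summand. That submodule is the graph of an isomorphism $L\cong L'$.

Finally, let $N/N'$ be a simple subquotient of $M^+$. The module $\mathcal AN/\mathcal AN'$ is generated by its simple top, so its proper submodules meet the top trivially. The quotient by their sum proves part 3. ∎

We have $(M\otimes N)^+=M^+\otimes N^+$. On this space a neutral $T_{ij}(u)$ acts through the terms of its coproduct in which both factors are neutral, because every other term has a raising factor.

## 3. The queer Yangian: tops and their tensor products

Write $Y_n=Y(\mathfrak q_n)$. By [N2, §2], it is a Hopf superalgebra with antipode $T(u)\mapsto T(u)^{-1}$. It contains $U(\mathfrak q_n)$ and has the evaluation homomorphism
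$$Y_n\to U(\mathfrak q_n),\qquad T_{ij}(u)\mapsto\delta_{ij}-(-1)^{\bar j}F_{ji}u^{-1},\qquad F_{ij}=E_{ij}+E_{-i,-j}.$$
For $n=1$ we have $U(\mathfrak q_1)=\mathbb C[\xi]$ with $\xi$ odd. The map sends $T_{11}(u)$ to $1-\xi^2/u$ and $T_{-1,1}(u)$ to $-\xi/u$. Let $C(s)$ be the simple evaluation module with $\xi^2=s$. It has dimension $1|1$ if $s\neq0$, and $C(0)$ is trivial.

We use the following result of Poletaeva and Serganova [PS, §4 and Theorem 5.14].

**Theorem PS.** *Let $f\in\mathcal S$ be even and let $\mathbf s=\{s_1,\dots,s_k\}$ be reduced. Then $\Gamma_f\otimes C(s_1)\otimes\dots\otimes C(s_k)$ is a direct sum of copies of one simple $Y_1$-module, up to parity. This simple module does not depend on the order of the $s_j$. Every finite-dimensional simple $Y_1$-module arises from exactly one pair $(f,\mathbf s)$.*

In [PS] the simple module is written $V(\mathbf s)\otimes\Gamma_f$, and reduced multisets are called regular typical.

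The normalized trace of $T_{11}(u)$ is multiplicative on tensor products, since a tensor product of two odd operators has trace zero. On the module above it equals $\lambda=f\prod_j(1-s_j/u)$. So the finite-dimensional simple $Y_1$-modules are indexed by their normalized traces $\lambda\in G$. We denote them by $M(\lambda)$.

**Lemma 2.** *Let $\lambda=\lambda_1\cdots\lambda_k$ with $\lambda_j\in G$. The composition factors of $M(\lambda_1)\otimes\dots\otimes M(\lambda_k)$ are exactly the $M(\lambda\gamma_{\mathbf c})$, where $\mathbf c$ runs over the multisets with*
$$\mathbf c+\bar{\mathbf c}=\sum_j\mathbf s(\lambda_j)-\mathbf s(\lambda).$$

*Proof.* First consider $C(c)\otimes C(-c)$ with $c\ne0$. Put $\theta=\xi\otimes1+1\otimes\xi$ and $\omega=\xi\otimes\xi$. Then
$$T_{11}(u)=1+(\omega-c^2)u^{-2},\qquad T_{-1,1}(u)=-(u^{-1}+cu^{-2})\,\theta.$$
We have $\omega^2=c^2$ and $\theta\omega=c\theta=-\omega\theta$. Both eigenvalues $\pm c$ of $\omega$ occur, since $\xi\otimes1$ is invertible and anticommutes with $\omega$. The operator $\theta$ maps the $c$-eigenspace into the $(-c)$-eigenspace and kills the latter. So the composition factors are the modules $\Gamma_g$ with
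$$g=1-c(c\pm1)u^{-2}=(1-c^2u^{-2})\,\gamma_{\{\pm c\}}.$$

By this computation and Theorem PS, the set of composition factors of $C(s)\otimes C(t)$ is symmetric in $s$ and $t$. Now replace each $M(\lambda_j)$ by the tensor product in Theorem PS. Reorder the factors into those indexed by $\mathbf s(\lambda)$, followed by adjacent pairs $C(c)\otimes C(-c)$. Each pair contributes an independent choice of sign. ∎

Identify $V$ with $\mathbb C^n\otimes U$, where $U=\mathbb C^{1|1}$. For $1\le a,b\le n$, let $T^{ab}(u)$ be the $2\times2$ block with entries $T_{\pm a,\pm b}(u)$. Write $R^\circ=1+K$ for the matrix $R(u,v)$ with $n=1$. As in [CW], relation (1) reads
$$[T_1^{ab}(u),T_2^{cd}(v)]=T_2^{cb}(v)T_1^{ad}(u)K-KT_1^{cb}(u)T_2^{ad}(v).\tag{3}$$
So each $T^{aa}$ satisfies the relations of $Y_1$, and the blocks with $a,b\in\{i,i+1\}$ satisfy those of $Y_2$.

For $a>c$ the block $T^{ac}$ is raising. By (3), the entries of $T^{aa}$ and $T^{cc}$ therefore supercommute on any top. Thus **a top is a $Y_1^{\otimes n}$-module**.

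Up to parity, an outer tensor product of finite-dimensional simple supermodules is a direct sum of copies of one simple module. Every finite-dimensional simple module over the product algebra arises in this way from a unique tuple [ChW, §3.1]. By Lemma 1, a simple $Y_n$-module with a top is therefore determined by a tuple $(\lambda_1,\dots,\lambda_n)\in G^n$, and this tuple is given by (2).

We call this module $L(\lambda_1,\dots,\lambda_n)$. A tuple is *finite* if the module exists and is finite-dimensional.

**Lemma 3.** *Suppose that $L_j=L(\lambda_1^{(j)},\dots,\lambda_n^{(j)})$ exists for $j=1,\dots,k$. For each $i$, independently choose a composition factor $M(\mu_i)$ of $\bigotimes_jM(\lambda_i^{(j)})$. Then $L(\mu_1,\dots,\mu_n)$ exists and is a subquotient of $\bigotimes_jL_j$.*

*Proof.* By the last paragraph of §2, the top of $\bigotimes_jL_j$ has the same set of composition factors as the outer tensor product, over $i$, of the modules $\bigotimes_jM(\lambda_i^{(j)})$. Apply Lemma 1(3). ∎

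For any $a\in\mathbb C^n$, the simple $\mathfrak q_n$-module of highest weight $a$ pulls back to $L(1-a_1/u,\dots,1-a_n/u)$. By Penkov's criterion [ChW, §2.1], it is finite-dimensional if and only if, for each $i<n$, either $a_i-a_{i+1}\in\mathbb Z_{>0}$ or $a_i=a_{i+1}=0$.

## 4. The queer Yangian in rank two

Regard multisets as nonnegative functions on $\mathbb C^\times$. Extend the notations $\bar{\mathbf d}$ and $\gamma_{\mathbf d}$ to all finitely supported functions $\mathbf d:\mathbb C^\times\to\mathbb Z$.

A *datum* for $(\lambda,\mu)\in G^2$ is a pair $(P,\mathbf d)$, with $P$ a monic polynomial and $\mathbf d$ such a function, satisfying
$$\frac{\lambda}{\mu}=\frac{P(u^2-u)}{P(u^2)}\,\gamma_{\mathbf d},\qquad \mathbf d+\bar{\mathbf d}=\mathbf r(P)-\mathbf s(\lambda)+\mathbf s(\mu).\tag{4}$$
Conditions (A1) and (A2) for $(\lambda,\mu)$ say exactly that there is a datum with $\mathbf d\ge\mathbf s(\mu)$. The correspondence is $\mathbf d=\mathbf s(\mu)+\mathbf c$.

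**Lemma 4.**

1. *A pair has at most one datum.*
2. *Let $(\lambda_j,\mu_j)$ be finite pairs with data $(P_j,\mathbf d_j)$, and put $\lambda=\prod\lambda_j$, $\mu=\prod\mu_j$. Choose multisets $\mathbf c',\mathbf c''$ with*
$$\mathbf c'+\bar{\mathbf c}'=\sum\mathbf s(\lambda_j)-\mathbf s(\lambda),\qquad \mathbf c''+\bar{\mathbf c}''=\sum\mathbf s(\mu_j)-\mathbf s(\mu).$$
*Then $(\lambda\gamma_{\mathbf c'},\mu\gamma_{\mathbf c''})$ is finite, with datum $\big(\prod P_j,\ \sum\mathbf d_j+\mathbf c'-\mathbf c''\big)$.*

*Proof.* (1) Let $(P,\mathbf d)$ and $(P',\mathbf d')$ be two data. Divide the first equation in (4) by its image under $u\mapsto-u$. This shows that $P(u^2-u)/P'(u^2-u)$ is invariant under $u\mapsto u+1$. Hence $P=P'$.

Put $\delta=\mathbf d-\mathbf d'$ and $\delta(0)=0$. Then $\delta(-c)=-\delta(c)$ and $\gamma_\delta=1$. The factors $u^2-c^2$ in $\gamma_\delta$ cancel, so $\prod_c(u^2-c(c+1))^{\delta(c)}=1$. The fibres of $c\mapsto c(c+1)$ are the sets $\{c,-1-c\}$. Therefore
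$$\delta(c)=-\delta(-1-c)=\delta(c+1)\qquad\text{for all }c\in\mathbb C.$$
Since $\delta$ has finite support, it vanishes.

(2) Finiteness follows from Lemmas 2 and 3. For the datum, multiply the first equations in (4) and add the second ones, noting that an even factor does not change $\mathbf s$. ∎

Write $U_z$ for the module $V_z$ when $n=1$, and put $p_w(u)=(u^2-u-w)/(u^2-w)$.

**Lemma 5.** *We have $U_z=M(p_{z^2})$. If $a+b=1$ and $w=-ab$, then each of the pairs*
$$(\lambda,\mu)=(p_w(u),\,1),\qquad(1-a/u,\ 1+b/u),\qquad(1,\,p_w(-u))\tag{5}$$
*is finite, with datum $P(x)=x-w$, $\mathbf d=\mathbf s(\mu)$.*

*Proof.* Let $z^2=w$. On $V_z$, for $i>0$,
$$T_{ii}(u)=1-\frac{E_{ii}}{u-z}-\frac{E_{-i,-i}}{u+z}.$$
So $U_z$ has normalized trace $p_w$. It has no one-dimensional composition factor, because $\mathsf g_{11}$ is the square of an odd element and acts as $1$. Hence $U_z=M(p_w)$. For $n=2$, the top of $V_z$ gives the first pair.

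Next, $R(u,z)R(-u,-z)=\phi(u):=1-(u-z)^{-2}-(u+z)^{-2}$, which is even. So on $\Gamma_\phi\otimes V_z^*$, the series $T_{ii}(u)$ acts as the transpose of $1+E_{ii}/(u-z)+E_{-i,-i}/(u+z)$. The top has weight $-\epsilon_2$ and is simple, since $\mathsf g_{22}$ acts as $-1$. It gives the third pair.

The second pair comes from the finite-dimensional $\mathfrak q_2$-module of highest weight $(a,a-1)$.

The data are verified using
$$p_w=\frac{(u-a)(u-b)}{u^2-w},\qquad\gamma_{\{-a\}}=\frac{u^2-w}{u^2-a^2},\qquad\gamma_{\{-b\}}=\frac{u^2-w}{u^2-b^2}.$$
If $a$ or $b$ is zero, it is omitted from the multisets, and the corresponding quotient equals $1$. ∎

**Proposition 6.** *Every finite pair $(\lambda,\mu)$ has a datum with $\mathbf d\ge0$.*

*Proof.* Let $W_0,\dots,W_m$ be the weight spaces of $L(\lambda,\mu)$ in decreasing order. Put $A=T^{11}$ and $B=T^{12}$, and regard each $W_k$ as a $Y_1$-module through $A$.

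The only composition factor of $W_0$ is $M(\lambda)$. By (b), the operator $\exp(\mathsf g_{12})\exp(-\mathsf g_{21})\exp(\mathsf g_{12})$ maps $W_0$ onto $W_m$ and conjugates $T^{22}$ to $T^{11}$. So the only composition factor of $W_m$ is $M(\mu)$.

*Claim: for $k<m$, each composition factor of $W_k$ is a composition factor of $W_{k+1}\otimes U_z$ for some $z$.*

Relation (3) gives
$$R^\circ A_1(u)A_2(v)=A_2(v)A_1(u)R^\circ,$$
$$R^\circ A_1(u)B_2(v)=B_2(v)A_1(u)+A_2(v)B_1(u)K.$$
With $\Phi(v)=A(v)^{-1}B(v)$, these imply
$$A_1(u)R^\circ(u,v)\,\Phi_2(v)=\Phi_2(v)A_1(u)+B_1(u)K(u,v).\tag{6}$$
Expand in powers of $u^{-1}$. The coefficients of $R^\circ$ and of the last term are polynomials in $v$.

For a $\mathbb C[v]$-module $N$, let $Y_1$ act on $\mathcal F(N)=U\otimes W_{k+1}\otimes N$ by $A_1(u)R^\circ(u,v)$. Here the factor $U$ is the second auxiliary space. This is a representation, because its defining identities are polynomial in $v$ and hold at every $v=z$. The functor $\mathcal F$ is exact, and
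$$\mathcal F\big(\mathbb C[v]/(v-z)\big)\cong W_{k+1}\otimes U_z.$$
By (6), $\Phi(v)$ is a $Y_1$-homomorphism
$$U\otimes W_k\longrightarrow\mathcal F\big(\mathbb C((v^{-1}))/\mathbb C[v]\big),$$
where $Y_1$ acts on the source through $W_k$ alone. Let $D$ be its image.

Suppose that $\eta\in W_k$ is homogeneous and that both $e_1\otimes\eta$ and $e_{-1}\otimes\eta$ lie in the kernel. Since $\Phi(v)$ contains only negative powers of $v$, all entries of $B(v)$ then kill $\eta$. By Lemma 1(2) for the opposite order, $\eta\in W_m$, so $\eta=0$. Thus $W_k$ embeds in the direct sum of $D$ and its parity shift.

Now $D\subset\mathcal F(N)$ for a finitely generated $\mathbb C[v]$-module $N$. We have $\bigcap_{q\ne0}qN=0$, and $D$ is finite-dimensional. So $D$ embeds in $\mathcal F(N/qN)$ for some nonzero polynomial $q$. The module $N/qN$ has a finite filtration with quotients $\mathbb C[v]/(v-z)$. This proves the claim.

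By the claim, $M(\lambda)$ is a composition factor of $M(\mu)\otimes U_{z_1}\otimes\dots\otimes U_{z_m}$ for some $z_j$. Put $P(x)=\prod_j(x-z_j^2)$, so that $\sum_j\mathbf s(p_{z_j^2})=\mathbf r(P)$. Lemma 2 now gives a multiset $\mathbf d$ satisfying (4). ∎

**Proposition 7.** *A pair $(\lambda,\mu)\in G^2$ is finite if and only if it has a datum with $\mathbf d\ge\mathbf s(\mu)$.*

*Proof. Necessity.* Let $(P,\mathbf d)$ be the datum from Proposition 6. Suppose that $c$ occurs $k\geq1$ times in $\mathbf s(\mu)$.

Apply Lemma 4(2) to $(\lambda,\mu)$ and $k$ copies of the second pair in (5), with $b=c$. In the second component exactly $k$ pairs $c,-c$ cancel, so we may take $\mathbf c''=k\{c\}$. In the first component choose $\mathbf c'$ with $\mathbf c'(c)=0$. This is possible because any occurrence of $c$ in $\mathbf c'$ may be replaced by $-c$.

We obtain a finite pair with a datum whose second entry is
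$$\mathbf d+k\{-c\}+\mathbf c'-k\{c\}.$$
By Proposition 6 and the uniqueness in Lemma 4(1), this function is nonnegative. Its value at $c$ is $\mathbf d(c)-k$. Hence $\mathbf d\ge\mathbf s(\mu)$.

*Sufficiency.* Write $\mathbf d=\mathbf s(\mu)+\mathbf c$. Then
$$\mathbf r(P)=\mathbf s(\lambda)+\overline{\mathbf s(\mu)}+\mathbf c+\bar{\mathbf c}.$$
Factor $P(u^2-u)=\prod_j(u-a_j)(u-b_j)$ with $a_j+b_j=1$, and mark a collection of these roots that forms $\overline{\mathbf s(\mu)}$.

Let $(\lambda_j,\mu_j)$ be the first, second or third pair in (5), according as none, one or both of $a_j,b_j$ are marked. If only one is marked, name it $b_j$. Then
$$\sum\mathbf s(\mu_j)=\mathbf s(\mu),\qquad\sum\mathbf s(\lambda_j)=\mathbf s(\lambda)+\mathbf c+\bar{\mathbf c}.$$
Lemma 4(2), with $\mathbf c'=\mathbf c$ and $\mathbf c''$ empty, gives a finite pair $(\lambda',\mu')$ with datum $(P,\mathbf d)$ and with $\mathbf s(\mu')=\mathbf s(\mu)$. So $f=\mu/\mu'$ is even, and $\lambda=f\lambda'$ by (4). Tensoring with $\Gamma_f$ finishes the proof. ∎

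## 5. Proof of Theorem A

Injectivity was shown in §3, and the uniqueness of $(P_i,\mathbf c_i)$ is Lemma 4(1). By Proposition 7, it remains to show that $(\lambda_1,\dots,\lambda_n)$ is finite if and only if every pair $(\lambda_i,\lambda_{i+1})$ is finite.

Suppose that $L=L(\lambda_1,\dots,\lambda_n)$ exists and has top weight $\nu$. The subspace
$$L^{(i)}=\bigoplus_{k\ge0}L_{\nu-k\alpha_i}$$
is a $Y_2$-module through the blocks with indices $i,i+1$. For weight reasons it is killed by all raising generators outside $T^{i+1,i}$. Its top $L^+$ is a direct sum of simple $Y_1^{\otimes2}$-modules corresponding to $(\lambda_i,\lambda_{i+1})$. If $L$ is finite-dimensional, this pair is finite by Lemma 1(3).

Conversely, suppose that all the pairs are finite.

*Existence.* Write $\lambda_i=f_i\prod_{s\in\mathbf s(\lambda_i)}(1-s/u)$. By (A2), the even series $f_i/f_j$ are rational. So there is an even $f\in\mathcal S$ such that every $f_i/f$ is a polynomial in $u^{-2}$. Each of these polynomials is a product of factors $1-c(c+1)u^{-2}$.

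By Lemma 2, $M(\lambda_i)$ is therefore a composition factor of some $\Gamma_f\otimes C(a_{i1})\otimes\dots\otimes C(a_{iN})$. Padding with zeros, we can use the same $N$ for all $i$. By Lemma 3, $L=L(\lambda_1,\dots,\lambda_n)$ exists as a subquotient of
$$\Gamma_f\otimes\bigotimes_{j=1}^NL(1-a_{1j}/u,\dots,1-a_{nj}/u).$$
The factors here may be infinite-dimensional, but the weight spaces of $L$ are finite-dimensional.

*Finiteness.* We use the usual integrability argument; compare [HL]. Consider a nonzero $Y_2$-submodule of $L^{(i)}$. A vector of maximal weight in it is singular in $L$, so the submodule meets $L^+$.

Let $H$ be a simple $Y_1^{\otimes2}$-summand of $L^+$. The module $Y_2H$ has top $H$, so it is simple by the preceding observation. It is therefore $L(\lambda_i,\lambda_{i+1})$, which is finite-dimensional.

Thus $\mathsf g_{i+1,i}$ acts nilpotently on $L^+$. By (b), it acts locally nilpotently on $L=Y_nL^+$. So does $\mathsf g_{i,i+1}$, for weight reasons. The set of weights of $L$ is consequently $S_n$-stable.

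Every weight $\mu$ of $L$ now satisfies $w_0\nu\le\mu\le\nu$, where $w_0$ is the longest permutation. There are finitely many such weights, so $\dim L<\infty$. ∎

## 6. Proof of Theorem B

Now let $\mathcal A=X(\mathfrak p_n)$. Order $I$ by
$$1\prec\dots\prec n\prec-n\prec\dots\prec-1.$$
Then $T_{ij}$ is raising if and only if $i\succ j$, and neutral if and only if $i=j$.

### 6.1. Injectivity and necessity

Let $L$ be finite-dimensional and simple. Restrict $T_1(u)T_2(v)$ and $T_2(v)T_1(u)$ to $V\otimes V\otimes L^+$, and project back along the other weight spaces of $L$. Call the resulting operators $\mathcal T$ and $\mathcal T'$. Then $R\mathcal T=\mathcal T'R$, and all three operators preserve each weight space of $V\otimes V$.

In such a weight space, order the basis vectors $e_i\otimes e_k$ by $i$. Since raising generators kill $L^+$, the matrix $\mathcal T$ is lower triangular and $\mathcal T'$ is upper triangular. Their diagonal entries are $T_{ii}(u)T_{kk}(v)$ and $T_{kk}(v)T_{ii}(u)$, respectively.

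The principal minors of $R$ are nonzero. So $R=\mathcal U\mathcal L$ over $\mathbb C(u,v)$, with $\mathcal U$ upper triangular and $\mathcal L$ lower unitriangular. Over the fraction field of $\mathbb C[[u^{-1},v^{-1}]]$ we get
$$\mathcal L\mathcal T\mathcal L^{-1}=\mathcal U^{-1}\mathcal T'\mathcal U.$$
This matrix is both lower and upper triangular, hence diagonal. Its diagonal equals that of $\mathcal T$ and also that of $\mathcal T'$.

So the neutral generators commute on $L^+$. By Lemma 1, $\dim L^+=1$, and the highest weight determines $L$.

Now take the zero weight space, with basis $y_i=e_i\otimes e_{-i}$. There
$$R_{ij}=\delta_{ij}-\frac{\delta_{i,-j}}{u-v}+\frac{(-1)^{\bar j}}{u+v},\qquad\mathcal T_{ii}=\lambda_i(u)\lambda_{-i}(v).$$
Let $i=-k$ with $1\le k\le n$, and let $j$ be its predecessor. Since $\mathcal L\mathcal T\mathcal L^{-1}$ is diagonal,
$$\mathcal T_{ij}=\mathcal L_{ij}(\mathcal T_{ii}-\mathcal T_{jj}).\tag{7}$$

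Let $R_k$ be the submatrix of $R$ with rows and columns $\succeq i$, and let $\kappa$ be the part of column $j$ in these rows. By triangularity of $\mathcal U$ and $\mathcal L$, the entry $\mathcal L_{ij}$ is the first entry of $R_k^{-1}\kappa$. With $\mathbf 1$ the column of $k$ ones,
$$R_k=1-\frac{\mathbf 1\mathbf 1^t}{u+v},\qquad R_k^{-1}=1+\frac{\mathbf 1\mathbf 1^t}{u+v-k}.$$
For $k<n$ we have $j=-k-1$ and $\kappa=-\mathbf 1/(u+v)$. For $k=n$ we have $j=n$ and $\kappa=\mathbf 1/(u+v)-y_{-n}/(u-v)$. Hence
$$\mathcal L_{-k,-k-1}=-\frac1{u+v-k},\qquad\mathcal L_{-n,n}=\frac{n-1-2v}{(u-v)(u+v-n)}.$$
Clear denominators in (7) and set $v=k-u$, as in the proof of [GRW, Proposition 4.17]. This gives (B1) for $k<n$, and $h(u)=h(n-u)$ for $k=n$.

For $k=n$, equation (7) also gives
$$g(u,v):=\frac{h(u)-h(v)}{(u-v)(u+v-n)}=\frac{\mathcal T_{-n,n}}{(2v-n+1)\lambda_{-n}(u)\lambda_{-n}(v)}.$$
Up to sign, $\mathcal T_{-n,n}$ is a matrix coefficient of $T_{-n,n}(u)T_{n,-n}(v)$ on $L$. As $\dim L<\infty$, the series $g=\sum_{s\ge2}g_s(u)v^{-s}$ is a finite sum of products of a series in $u^{-1}$ and a series in $v^{-1}$. So the $g_s$ span a finite-dimensional space $\mathcal G$.

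Put $x=u^2-nu$. Comparing coefficients in $(x-v^2+nv)g=h(u)-h(v)$ gives $h=1-g_2$ and $x\mathcal G\subset\mathcal G+\mathbb C$. Thus $x$ preserves the image of $\mathcal G$ in $\mathbb C((u^{-1}))/\mathbb C[u]$, and some nonzero polynomial in $x$ kills this image. Hence $h$ is rational, which proves (B3).

Finally, the $T_{ij}(u)$ with $i,j>0$ satisfy the relations of $Y(\mathfrak{gl}_n)$. Drinfeld's theorem [M, Theorem 3.4.1] says that consecutive components of the highest weight of a finite-dimensional simple $Y(\mathfrak{gl}_n)$-module have ratio $P(u+1)/P(u)$ with $P$ monic. Applied with the order of the indices reversed, it gives (B2).

### 6.2. Sufficiency

Let $\Sigma$ be the set of highest weights of finite-dimensional simple modules. By Lemma 1(3), it is closed under componentwise multiplication. It contains $(f,\dots,f)$ for every $f\in\mathcal S$.

A tuple satisfying (B1)–(B3) is determined, up to such a factor, by $(P_1,\dots,P_{n-1},h)$. These invariants are multiplicative.

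**Step 1.** *For $1\le k\le n$ and $z\in\mathbb C$, the set $\Sigma$ contains the tuple*
$$\lambda_a=1-\frac1{u-z},\quad\lambda_{-a}=1-\frac1{u+z-k+1}\quad(1\le a\le k),\qquad\lambda_{\pm a}=1\quad(a>k).\tag{8}$$

Put $z_j=z-j+1$, and consider the antisymmetric tensor $\eta=e_1\wedge\dots\wedge e_k$ in $V_{z_1}\otimes\dots\otimes V_{z_k}$. We show that $\eta$ is a singular eigenvector with eigenvalues (8). This assertion is polynomial in $z$, so we may assume that all $z_j+z_{j+1}\ne0$.

By the Yang–Baxter equation, the image of each $R_{j,j+1}(z_j,z_{j+1})$ is a submodule. These operators preserve weights, and $R(z_j,z_{j+1})=1-\mathsf P$ on $V_{\bar0}\otimes V_{\bar0}$. So the intersection of the images meets $V_{\bar0}^{\otimes k}$ in $\Lambda^kV_{\bar0}$.

Neutral and raising generators preserve $V_{\bar0}^{\otimes k}$, and hence preserve $\Lambda^kV_{\bar0}$. The vector $\eta$ spans the highest weight space of the latter, so it is a singular eigenvector.

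To compute the eigenvalues, note that $T_{ii}(u)$ acts as a sum of terms $\pm T_{i_0i_1}\otimes\dots\otimes T_{i_{k-1}i_k}$ over paths with $i_0=i_k=i$. On $V_{\bar0}\subset V_{z_j}$, for $a,b>0$,
$$T_{-a,b}(u)=0,\qquad T_{ab}(u)=\delta_{ab}-\frac{E_{ba}}{u-z_j},\qquad T_{-a,-b}(u)=\delta_{ab}-\frac{E_{ab}}{u+z_j}.$$
Paths that change sign contribute nothing. A nonconstant path from $a$ to $a$ produces $e_a$ in some position $\ge2$. A nonconstant path from $-a$ to $-a$ produces $e_a$ in some position $\le k-1$.

For $a\le k$, compare the coefficients of a monomial of $\eta$ with $e_a$ in the first position for $T_{aa}$, and in the last position for $T_{-a,-a}$. For $a>k$, use any monomial of $\eta$. Only the constant path contributes, and it gives (8). Lemma 1(3), applied to $\mathcal A\eta$, completes Step 1.

For $k<n$, the tuple (8) has $P_k=u-z-1$ and all other $P_j=1$. So all tuples $(P_1,\dots,P_{n-1})$ occur, and it remains to adjust $h$.

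Put $q_a(u)=(u-a)(u+a-n)$. Let $\tau_{a,b}$ be the tuple with
$$\lambda_i=q_b(u)/u^2,\qquad\lambda_{-i}=q_a(u)/u^2\qquad(1\le i\le n).$$
It has all $P_j=1$ and $h=q_b/q_a$.

**Step 2.** *If $b-a\in\mathbb Z_{\ge0}$, then $\tau_{a,b}\in\Sigma$, and the corresponding simple module $L$ has dimension at most $2^{2n^2}$.*

Multiply the tuples (8) with $k=n$ and $z=a,\dots,b-1$, and then multiply by the scalar $(u-a)(u+b-n)/u^2$. The result is $\tau_{a,b}$. Let $\eta$ span $L^+$. For $y\in\mathcal A$, let $\psi_{a,b}(y)$ be the coefficient of $\eta$ in $y\eta$.

We use a truncation argument familiar from $Y(\mathfrak{gl}_2)$ [M, Chapter 3]. Let $J$ be the two-sided ideal generated by the $T_{ij}^{(r)}$ with $r>2$. By (a), $J$ is spanned by monomials in the order lowering, neutral, raising, each containing such a generator.

The functional $\psi_{a,b}$ vanishes on these monomials, because the $\lambda_i$ have degree at most $2$ in $u^{-1}$. So $J\eta$ is a proper submodule of $L$. Hence $JL=J\eta=0$.

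The top weight of $L$ has equal coordinates, and the set of weights is $S_n$-stable. So the even lowering generators, whose weights are negative roots of $\mathfrak{gl}_n$, kill $\eta$. By (a), $L$ is spanned by ordered products of distinct generators $T^{(r)}_{i,-j}$, with $i,j>0$ and $r\le2$, applied to $\eta$. There are $2n^2$ such generators, which gives the bound.

**Step 3.** *We have $\tau_{a,b}\in\Sigma$ for all $a,b\in\mathbb C$.*

Expansion in ordered monomials shows that, for fixed $y$, the value $\psi_{a,b}(y)$ is polynomial in $(a,b)$. The set $\{b-a\in\mathbb Z_{\ge0}\}$ is Zariski dense in $\mathbb C^2$. So $\psi=\psi_{a,b}$ extends uniquely to a polynomial family of even linear functionals on $\mathcal A$.

The following properties are polynomial conditions, so they hold for all $(a,b)$:

- $\psi(1)=1$;
- $\psi(yt)=0$ for every raising generator $t$;
- $\psi(yT_{ii}(u))=\lambda_i(u)\psi(y)$;
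- the bilinear form $(y,y')\mapsto\psi(yy')$ has rank at most $2^{2n^2}$.

The quotient of $\mathcal A$ by the left ideal $\{y:\psi(\mathcal Ay)=0\}$ is therefore a nonzero finite-dimensional module. It is generated by a singular vector with eigenvalues $\tau_{a,b}$. Lemma 1(3) completes Step 3.

The functions allowed by (B3) form a group. Each is a rational function of $u^2-nu$ with value $1$ at infinity, and so is a product of ratios $q_b/q_a$. By Steps 1 and 3, every $(P_1,\dots,P_{n-1},h)$ occurs. This proves Theorem B. ∎

## References

[ChW] S.-J. Cheng, W. Wang, *Dualities and Representations of Lie Superalgebras*, Grad. Stud. Math. 144, AMS, 2012.

[CW] Z. Chang, Y. Wang, *A Drinfeld presentation of the queer super-Yangian*, arXiv:2503.03181.

[D] V. Drinfeld, *A new realization of Yangians and quantized affine algebras*, Soviet Math. Dokl. 36 (1988).

[FR] E. Frenkel, N. Reshetikhin, *The q-characters of representations of quantum affine algebras and deformations of W-algebras*, Contemp. Math. 248 (1999).

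[GRW] N. Guay, V. Regelskis, C. Wendlandt, *Representations of twisted Yangians of types B, C, D: I*, Selecta Math. 23 (2017).

[HL] B. Huang, K. Lu, *Finite-dimensional irreducible representations of the super Yangians of types B and D*, arXiv:2612.03857.

[M] A. Molev, *Yangians and Classical Lie Algebras*, Math. Surveys Monogr. 143, AMS, 2007.

[N1] M. Nazarov, *Yangians of the "strange" Lie superalgebras*, in *Quantum Groups*, Lecture Notes in Math. 1510, Springer, 1992.

[N2] M. Nazarov, *Yangian of the queer Lie superalgebra*, Comm. Math. Phys. 208 (1999); arXiv:math/9902146.

[N3] M. Nazarov, *Yangian of the periplectic Lie superalgebra*, arXiv:2402.18501.

[PS] E. Poletaeva, V. Serganova, *Representations of principal W-algebra for the superalgebra Q(n) and the super Yangian YQ(1)*, J. Algebra 570 (2021). Numbering as in arXiv:1903.05272.

[Z] R. B. Zhang, *The gl(M|N) super Yangian and its finite-dimensional representations*, Lett. Math. Phys. 37 (1996).
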